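\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{{\rm d}}
\newcommand{\DK}{{\rm D}K}
\newcommand{\MA}{{\rm MA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\relint}{relint}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}

\title{The mean number of affine diameters of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the convex bodies in $\R^n$ for which the mean number of affine diameters through a point is finite, and we give an exact formula for this number. Whenever it is finite, it lies between $1$ and $2^n-1$, and the two extreme values characterize centrally symmetric bodies and simplices. Sharp bounds were previously known for polytopes and in the plane.
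\end{abstract}

\maketitle

\section{Introduction}

A chord of an $n$-dimensional convex body $K\subset\R^n$, $n\ge 2$, is an {\em affine diameter} if $K$ has two different parallel supporting hyperplanes through its endpoints. The classical results on these chords are collected in Soltan's survey \cite{Sol05}. Let $N_a(K,p)\le\infty$ be the number of affine diameters containing the point $p\in{\rm int}\,K$. This is a Borel function of $p$ (see \cite{BHS}), and our subject is its mean value
$$ N_a(K):=\frac{1}{V_n(K)}\int_K N_a(K,p)\,\D p,$$
where $V_n$ is the volume. It will be compared with
$$ M(K):=\frac{n+1}{V_n(K)}\int_0^1V_n((1-t)K-tK)\,\D t-1.$$
By a theorem of Rogers and Shephard \cite[Theorem 2]{RS58},
\begin{equation}\label{RS}
n\le M(K)\le 2^n-1,
\end{equation}
with equality on the left precisely for centrally symmetric bodies and on the right precisely for simplices.

Chakerian \cite{Cha84} proved that $1\le N_a(K)\le 3$ for sufficiently smooth planar bodies. For the related problem of counting normals we refer to Hann \cite{Han93}, Hug \cite{Hug95}, and Domokos and L\'angi \cite{DL}. The closest predecessor of the present paper is the work of B\'ar\'any, Hug and Schneider \cite{BHS} (we quote its arXiv version). Let $F(K,u)$ be the support set of $K$ with outer normal $u$. We call a unit vector $u$ {\em exceptional} if $F(K,u)$ and $F(K,-u)$ contain parallel nondegenerate segments, and we write $\omega_K$ for the set of exceptional vectors. In the terminology of \cite{BHS}, the bodies $K$ and $-K$ are in {\em general relative position} if $\omega_K$ contains no normal of an $(n-1)$-dimensional face of $\DK:=K-K$, and in {\em strongly general relative position} if $\omega_K=\emptyset$. Assuming general relative position, it is shown there that $N_a(K)=M(K)$ for polytopes and that $N_a(K)\le M(K)$ in the plane. The authors ask whether general relative position always implies $N_a(K)<\infty$, and they announce this for bodies with a support function of class $C^2$.

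Taken literally, the question has a negative answer for $n\ge 3$. Let $K$ be the convex hull of two opposite unit vectors $\pm e$ and the unit ball of $e^\perp$. Then $\DK=2K$ has no faces of dimension $n-1$. But every interior point of $K$ is in the relative interior of a parallelogram with vertices $\pm e,\pm b$, where $b\in e^\perp$ is a unit vector, and all chords joining the sides $[e,b]$ and $[-e,-b]$ are affine diameters. Thus $N_a(K)=\infty$. The problem is therefore to find the correct hypothesis, and the sharp bounds under it. Our first theorem does both. By $S_{n-1}$ we denote the surface area measure.

\begin{Theorem}\label{Thm1}
For an $n$-dimensional convex body $K\subset\R^n$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $N_a(K)<\infty$.
\item[(b)] Almost every point of $K$ lies on only finitely many affine diameters.
\item[(c)] Almost every direction is the direction of only one affine diameter.
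\item[(d)] $S_{n-1}(\DK,\omega_K)=0$.
\end{enumerate}
If they are satisfied, then
$$ 1\le N_a(K)\le M(K)\le 2^n-1.$$
In this case, $N_a(K)=1$ if and only if $K$ is centrally symmetric, and $N_a(K)=2^n-1$ if and only if $K$ is a simplex.
\end{Theorem}

For polytopes and in the plane, (d) is the same as general relative position. It holds whenever $K$ and $-K$ are in strongly general relative position, in particular for every strictly convex body.

The upper bound comes from an identity, which extends the polytope formula of \cite{BHS} to all bodies with $N_a(K)<\infty$. Put
$$ \N(K):=\{(u,x,y): u\in\Sn,\ x\in F(K,u),\ y\in F(-K,u)\},$$
so that the affine diameters are the segments $[x,-y]$ with $(u,x,y)\in\N(K)$. We write $h_K$ for the support function, $\Hc^k$ for Hausdorff measure, and $|\cdot|$ for the variation of a signed measure.

\begin{Theorem}\label{Thm2}
Suppose that $K$ satisfies {\rm (d)}. There are finite Borel measures $\Theta_0,\dots,\Theta_{n-1}$ on $\N(K)$ such that
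\begin{equation}\label{T1}
\Hc^{n-1}(\{\alpha x+\beta y:(u,x,y)\in A\})=\sum_{j=0}^{n-1}\binom{n-1}{j}\alpha^j\beta^{n-1-j}\Theta_j(A)
\end{equation}
for all Borel sets $A\subset\N(K)$ and all $\alpha,\beta>0$. Let $\Theta^{(t)}$ be the signed measure given by the right side for $\alpha=1-t$, $\beta=-t$. Then
\begin{equation}\label{T2}
N_a(K)=\frac{1}{2V_n(K)}\int_0^1\int_{\N(K)}h_{\DK}(u)\,\D|\Theta^{(t)}|\,\D t\le M(K).
\end{equation}
Equality $N_a(K)=M(K)$ holds if and only if $\sum_{j\ {\rm even}}\Theta_j$ and $\sum_{j\ {\rm odd}}\Theta_j$ are mutually singular.
\end{Theorem}

The $\Theta_j$ are a variant of the relative support measures of \cite{KW99,HL00}; the new assertion is (\ref{T2}).

B\'ar\'any and Zamfirescu \cite{BZ90} proved that, in the sense of Baire category, most convex bodies $K$ satisfy $N_a(K,p)=\infty$ for most $p\in K$. As pointed out in \cite{BHS}, this does not decide whether the mean value is typically finite. In fact, it is typically given by the polytope formula.

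\begin{Theorem}\label{Thm3}
Most convex bodies $K\subset\R^n$ satisfy $n<N_a(K)=M(K)<2^n-1$.
\end{Theorem}

The planar proof in \cite{BHS} rests on a Lipschitz parametrization of the affine diameters, and an example given there shows that the underlying Lipschitz estimate fails in higher dimensions. We replace it by three steps. Section \ref{cov} shows that null sets of diameters sweep out null sets of points. It adapts the cap covering method of Ewald, Larman and Rogers \cite{ELR}, which was applied to differences of convex functions in \cite{PZ07,PR13,FPR}. Section \ref{cyc} represents almost all diameters by an integral current, a one-parameter version of the differential cycle of Fu \cite{Fu89} and of Pokorn\'y and Rataj \cite{PR13}. These two steps already give the upper bound. Section \ref{mult} shows that the relevant part of the current has multiplicity one, which gives the identity. There we use, modulo an integer, the slicing idea behind Fu's uniqueness theorem \cite{Fu89}.

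\section{Preliminaries}

We put $d:=n-1$. Lebesgue measure on $\R^k$ is denoted by $\lambda_k$, the unit ball by $B^k$, and the polar of a set $E$ by $E^\circ$. For convex bodies, mixed volumes and mixed area measures we refer to \cite{Sch14}. Constants $c_d$ depend only on $d$ and may change from line to line.

For a convex function $h$ on an open convex subset of $\R^d$, let $\partial h$ be the subdifferential and $h^*$ the conjugate function. Almost every vector belongs to $\partial h(v)$ for at most one $v$. The Monge--Amp\`ere measure $\MA_h(\omega):=\lambda_d(\partial h(\omega))$ is a Radon measure, and it is vaguely continuous under locally uniform convergence of $h$; see \cite[Chapter 1]{Gut01}.

By a {\em pair} we mean two convex functions $f,g:\R^d\to\R$, and we always write $h:=f+g$. We set
$$ \N:=\{(v,x,y):x\in\partial f(v),\ y\in\partial g(v)\},\qquad \N_\omega:=\N\cap\{v\in\omega\}.$$
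The points $v$ for which $\partial f(v)$ and $\partial g(v)$ contain parallel nondegenerate segments form a $\sigma$-compact set $\omega(f,g)$. Let $\N^*:=\N\setminus\N_{\omega(f,g)}$. On $\N^*$, the vectors $v$ and $\alpha x+\beta y$ determine $x$ and $y$, for any fixed real $\alpha,\beta\neq0$. The pair is called {\em nondegenerate} if $\MA_h(\omega(f,g))=0$.

On $X:=\N\times(0,1)$ we define
$$ r:=h(v),\qquad z:=(1-t)x-ty,\qquad s:=\langle z,v\rangle-f(v)+th(v)$$
and the continuous maps
$$ \Phi(v,x,y,t):=(z,s)\in\R^n,\qquad \Xi(v,x,y,t):=(v,r,z,t,s)\in\R^{2n+1}.$$
The map $\Phi$ describes the points of the affine diameters in local coordinates (see Section \ref{pf2}). Our task is to compute the Borel measure (cf.\ \cite[2.10.10]{Fed69})
$$ \mu(A):=\int_{\R^n}\card(A\cap\Phi^{-1}(p))\,\D p,\qquad A\subset X.$$

Choose smooth pairs $(f_k,g_k)$ converging locally uniformly to $(f,g)$, and expand
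$$\det(\alpha\nabla^2f_k+\beta\nabla^2g_k)=\sum_{j=0}^d\alpha^j\beta^{d-j}\Delta_{j,k}.$$
The coefficients are multiples of mixed discriminants and are nonnegative. The images of the measures $\Delta_{j,k}\,\D v$ under $v\mapsto(v,\nabla f_k(v),\nabla g_k(v))$ have uniformly bounded masses and supports over each bounded set of $v$. We always pass to a subsequence along which they converge vaguely. The limits $\nu_0,\dots,\nu_d$ are Radon measures on $\N$, and we put $\nu:=\nu_0+\dots+\nu_d$.

\begin{Lemma}\label{L2.1}
For $\alpha,\beta>0$, the equation
\begin{equation}\label{2.1}
\sum_{j=0}^d\alpha^j\beta^{d-j}\nu_j(A)=\lambda_d(\{\alpha x+\beta y:(v,x,y)\in A\})
\end{equation}
holds for Borel sets of the form $A=\N_\omega$ and for Borel sets $A\subset\N^*$. For a nondegenerate pair it holds for all Borel sets $A\subset\N$.
\end{Lemma}

\begin{proof}
For $A=\N_\omega$ this is the vague continuity of $\MA_{\alpha f+\beta g}$. Let $O\subset\R^d$ be open and $A=\{\alpha x+\beta y\in O\}$. The left side of (\ref{2.1}) is at most $\lambda_d(O)$ for smooth pairs, and hence in the limit. By outer regularity, (\ref{2.1}) holds with $\le$ for every Borel set $A$. If $\omega$ is bounded and disjoint from $\omega(f,g)$, then almost every vector has at most one preimage in $\N_\omega$ under $\alpha x+\beta y$. Both sides are therefore finite measures on $\N_\omega$. They have the same total mass, so they agree. For a nondegenerate pair, both sides vanish on $\N\setminus\N^*$, by the first case.
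\end{proof}

On $X$ we define
$$ \bar\nu:=\nu\otimes\lambda_1,\qquad P:=\sum_{j=0}^d(1-t)^j(-t)^{d-j}\frac{\D\nu_j}{\D\nu},\qquad\sigma:=P\bar\nu.$$
At $\nu$-almost every point of $\N$, the function $P$ is a polynomial in $t$ with leading coefficient $(-1)^d$. Hence
\begin{equation}\label{2.2}
0<|P|\le 1\qquad\bar\nu\text{-almost everywhere}.
\end{equation}
This observation will take the place of Sard's theorem.

Let the pair be nondegenerate. A {\em box} is a nonempty set $A=\N\cap(U_0\times U_1\times U_2)$ with closed cubes $U_i\subset\R^d$. Let $\omega$ be its projection to the $v$-space. We define the {\em truncated pair} by
$$ \hat f(v):=\max_{x\in U_1}\,(\langle x,v\rangle-f^*(x)),\qquad \hat g(v):=\max_{y\in U_2}\,(\langle y,v\rangle-g^*(y))$$
and mark all objects belonging to it by a hat. The conjugate of $\hat f$ equals $f^*$ on $U_1$ and $\infty$ elsewhere. So for $v\in\omega$ we have $\hat f(v)=f(v)$ and $\partial\hat f(v)=\partial f(v)\cap U_1$, and similarly for $g$. It follows that
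\begin{equation}\label{2.3}
\hat\N_\omega=A,\qquad \MA_{\hat h}(\omega)=\nu(A),\qquad \hat\Xi=\Xi\ \text{ and }\ \hat\sigma=\sigma\ \text{ on }A\times(0,1).
\end{equation}
For the last equation, note that $\hat\nu_j=\nu_j$ on $A\cap\N^*$ by Lemma \ref{L2.1}, and that $\hat\nu(A)=\nu(A)=\nu(A\cap\N^*)$.

Finally, we recall some facts from geometric measure theory. A {\em rectifiable current} is given by a countably rectifiable Borel set $R$ (its carrier), an orientation, and a locally integrable Borel multiplicity $\theta:R\to\{1,2,\dots\}$. Differentials, ranks and Jacobians on $R$ refer to the approximate tangent spaces, and we use the area and coarea formulas \cite[3.2.20, 3.2.22]{Fed69}. By the compactness theorem \cite[Theorem 27.3]{Sim83}, a sequence of rectifiable currents without boundary in an open set, with locally bounded masses, has a subsequence converging weakly to such a current. If $T$ is rectifiable and $\Psi$ is a Lipschitz map to $\R^k$, then almost every slice $\langle T,\Psi,\eta\rangle$ is rectifiable. It is carried by the points of $R\cap\Psi^{-1}(\eta)$ at which $\D\Psi$ has rank $k$, has multiplicity $\theta$, and has no boundary in an open set where $T$ has none; see \cite[4.3.1, 4.3.8]{Fed69}.

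\section{A covering by ellipsoids}\label{cov}

\begin{Lemma}\label{L3.1}
Let $h:\R^d\to\R$ be convex, $\omega\subset\R^d$ compact, and $W\supset\partial h(\omega)$ open and bounded. For every sufficiently small $\eps>0$ there are finitely many points $v_i\in\omega$ and ellipsoids $E_i\subset B^d$, centred at the origin, with the following properties.
\begin{enumerate}
\item[(i)] The sets $v_i+E_i$ cover $\omega$, and no point is in more than $c_d$ of the sets $v_i+3E_i$.
\item[(ii)] $h(v_i+e)-h(v_i)-\langle w,e\rangle\le\eps$ for $e\in4E_i$ and $w\in\partial h(v_i)$.
\item[(iii)] $\partial h(v_i+3E_i)\subset W$ for all $i$, and $\sum_i\lambda_d(\eps E_i^\circ)\le c_d\lambda_d(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\varphi:=h+\frac\eps2\|\cdot\|^2$ and $\ell_v(w):=\varphi(v)+\varphi^*(w)-\langle v,w\rangle$. The function $\ell_v$ is finite, convex and nonnegative, and it vanishes precisely on $\partial\varphi(v)=\partial h(v)+\eps v$. Let
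$$ C_v:=\{\ell_v\le\eps\},\qquad G_v:=\eps(C_v-C_v)^\circ.$$
For $w_0\in\partial\varphi(v)$, strong convexity gives $\ell_v(w)\le\|w-w_0\|^2/(2\eps)$. Thus the compact convex set $C_v$ contains $w_0+\eps B^d$, and $G_v\subset B^d$. By convexity,
\begin{equation}\label{3.1}
\{\ell_v\le\kappa\eps\}\subset w_0+\kappa(C_v-w_0)\qquad\text{for }\kappa\ge1.
\end{equation}

We need two comparisons. First let $v'=v+e$ with $e\in\frac12G_v$. By (\ref{3.1}),
$$|\langle e,w-w_0\rangle|\le\tfrac12\max\{\eps,\ell_v(w)\}\qquad\text{for all }w.$$
We have $\ell_{v'}(w)=\ell_v(w)-\langle e,w-w_0\rangle+b$, where $b:=\varphi(v')-\varphi(v)-\langle w_0,e\rangle\ge0$. Evaluation at a zero of $\ell_{v'}$ gives $b\le\eps/2$. Hence $\ell_{v'}\le2\eps$ on $C_v$ and $\ell_v\le2\eps$ on $C_{v'}$. Using (\ref{3.1}) again, we obtain
\begin{equation}\label{3.2}
b\le\eps/2,\qquad C_{v'}\subset\{\ell_v\le2\eps\},\qquad\tfrac12G_v\subset G_{v'}\subset2G_v.
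\end{equation}

Second, let $p_v$ be the centroid of $C_v$ and $D_v:=\frac12(C_v+p_v)\subset C_v$. Recall that $p_v-C_v\subset d(C_v-p_v)$. Suppose that $D_v$ meets $D_{v'}$. The affine function $\psi:=\ell_v-\ell_{v'}+\eps$ is nonnegative on $C_{v'}$ and at most $2\eps$ at some point of $D_{v'}$. So $\psi(p_{v'})\le4\eps$, and therefore $\psi\le4n\eps$ on $C_{v'}$. Since $\psi$ has gradient $v'-v$, and $\ell_v\le\psi$ on $C_{v'}$, this yields
\begin{equation}\label{3.3}
v'-v\in4nG_{v'},\qquad G_v\subset4nG_{v'}.
\end{equation}
The same holds with $v$ and $v'$ interchanged.

Let $\delta:=1/(40\sqrt d)$, and choose a maximal family of points $v_i\in\omega$ for which the sets $v_i+\delta G_i$ are pairwise disjoint; here $G_i:=G_{v_i}$. The family is finite, because the sets $C_v$, $v\in\omega$, are uniformly bounded. For $v\in\omega$, the set $v+\delta G_v$ meets some $v_i+\delta G_i$. Applying (\ref{3.2}) at a common point, we get $G_v\subset4G_i$ and thus $v\in v_i+5\delta G_i$. By John's theorem there are centred ellipsoids $E_i$ with $5\delta G_i\subset E_i\subset\frac18G_i$. The sets $v_i+E_i$ cover $\omega$, and (ii) follows from the bound on $b$.

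For a given $v$, the sets $v_i+\frac\delta2G_v$ with $v\in v_i+3E_i$ are disjoint and lie in $v+2G_v$, by (\ref{3.2}). Comparing volumes, we obtain (i). Similarly, by (\ref{3.3}), the sets $v_j+\frac{\delta}{4n}G_i$ with $D_{v_j}\cap D_{v_i}\ne\emptyset$ are disjoint and lie in $v_i+(4n+1)G_i$. So no point is in more than $c_d$ of the sets $D_{v_i}$, and
$$ \sum_i\lambda_d(\eps E_i^\circ)\le c_d\sum_i\lambda_d(C_{v_i}-C_{v_i})\le c_d\sum_i\lambda_d(D_{v_i})\le c_d\lambda_d\Big(\bigcup_iC_{v_i}\Big).$$
The inequality $\ell_v(w)\le2\eps$ means that $\varphi(v+e)\ge\varphi(v)+\langle w,e\rangle-2\eps$ for all $e$. By compactness, for small $\eps$ all the sets $\{\ell_v\le2\eps\}$, $v\in\omega$, lie in any prescribed neighbourhood of $\partial h(\omega)$. For $v\in v_i+3E_i$ we have $\partial h(v)+\eps v\subset C_v\subset\{\ell_{v_i}\le2\eps\}$. Both parts of (iii) follow.
\end{proof}

Suppose that $h=f+g$. Given such a covering, we choose $(v_i,x_i,y_i)\in\N$ and put $w_i:=x_i+y_i$ and
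$$ f^i(v):=f(v)-f(v_i)-\langle x_i,v-v_i\rangle,\qquad g^i(v):=g(v)-g(v_i)-\langle y_i,v-v_i\rangle.$$
By (ii),
\begin{equation}\label{3.4}
0\le f^i,g^i\le\eps\qquad\text{on }v_i+4E_i.
\end{equation}
On $X$ we have the identities
\begin{align}
z-x_i+tw_i&=(1-t)(x-x_i)-t(y-y_i),\label{3.5}\\
s-\langle z,v_i\rangle+f(v_i)-th(v_i)&=\langle z-x_i+tw_i,v-v_i\rangle-(1-t)f^i(v)+tg^i(v).\label{3.6}
\end{align}

\begin{Lemma}\label{L3.2}
For a nondegenerate pair, $\mu$ is absolutely continuous with respect to $\bar\nu$.
\end{Lemma}

\begin{proof}
Consider first an arbitrary pair, a compact set $\omega$, and an interval $I\subset(0,1)$ of positive length. Let $\rho$ be a bound for $|h(v)|$ and $\|x+y\|$ on $\N_\omega$. We claim that
\begin{equation}\label{3.7}
\lambda_n(\Phi(\N_\omega\times I))\le c(d,\rho)\,\MA_h(\omega)\lambda_1(I).
\end{equation}
Use Lemma \ref{L3.1}. If $v\in v_i+E_i$, then (\ref{3.4}) implies that $x-x_i$ and $y-y_i$ belong to $\eps E_i^\circ$. So the vector (\ref{3.5}) lies in $\eps E_i^\circ$, and the number (\ref{3.6}) lies in $[-2\eps,2\eps]$. Let $t$ range over an interval of length $\eps$. Since $B^d\subset E_i^\circ$, the point $z$ stays in a translate of $(1+\rho)\eps E_i^\circ$, and $s-\langle z,v_i\rangle$ stays in an interval of length $(4+\rho)\eps$. The corresponding part of the image has volume at most $(1+\rho)^d(4+\rho)\eps\lambda_d(\eps E_i^\circ)$. We sum over $i$ and over at most $2\lambda_1(I)/\eps$ intervals, use (iii), and let $\lambda_d(W)$ decrease to $\MA_h(\omega)$. This gives (\ref{3.7}).

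Now let the pair be nondegenerate, and let $O\subset\R^{3d}\times(0,1)$ be open and bounded. Applying (\ref{3.7}) to truncated pairs and using (\ref{2.3}), we find a constant $c$ such that $\lambda_n(\Phi(X\cap Q))\le c\,\bar\nu(Q)$ for every closed dyadic cube $Q\subset O$. If $\mathcal Q_k$ is the set of these cubes with edge length $2^{-k}$, then
$$ \card(O\cap\Phi^{-1}(p))\le\liminf_{k\to\infty}\card\{Q\in\mathcal Q_k:p\in\Phi(X\cap Q)\}.$$
Fatou's lemma gives $\mu(O)\le2^{3d+1}c\,\bar\nu(O)$. The same constant serves for all open subsets of $O$, so the outer regularity of $\bar\nu$ completes the proof.
\end{proof}

\section{The cycle of a pair}\label{cyc}

In $\R^{2n+1}$, with coordinates $(v,r,z,t,s)$, we write
$$ q:=(v,r),\qquad\xi:=(z,t),\qquad\vartheta:=\D s-\langle q,\D\xi\rangle.$$
Let $h$ be a convex function on an open convex set $\Omega\subset\R^d$. An {\em $h$-cycle over $\Omega$} is an $n$-dimensional rectifiable current $T$ in the open set $\tilde\Omega:=\{v\in\Omega,\ 0<t<1\}$ with the following properties.
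\begin{enumerate}
\item[(C1)] $T$ has no boundary in $\tilde\Omega$.
\item[(C2)] The support of $T$ lies in $\{r=h(v)\}$ and is bounded over compact subsets of $\Omega$.
\item[(C3)] $T\res\vartheta=0$ and $T\res\D\vartheta=0$; that is, both forms vanish on almost all tangent spaces.
\item[(C4)] The projection to the coordinates $(v,t)$ maps $T$ to the current of integration over $\Omega\times(0,1)$.
\end{enumerate}
We denote the carrier, chosen within the support, by $R$, the multiplicity by $\theta$, and the Jacobian of $\xi$ on $R$ by $J\ge0$. By (C3), the Jacobian of the projection $(z,s)$ on $R$ is $|r|J$.

For a smooth pair, $\Xi(X)$ is a graph over $\R^d\times(0,1)$, on which $z=\nabla f-t\nabla h$ and
$$ \D r=\langle\nabla h,\D v\rangle,\qquad\D z=C\,\D v-\nabla h\,\D t,\qquad\D s=\langle v,\D z\rangle+r\,\D t,$$
where $C:=(1-t)\nabla^2f-t\nabla^2g$. Integration over this graph is thus an $h$-cycle. With $H:={\rm Id}+\nabla^2h$ we have $-H\le C\le H$, so that $C=H^{1/2}C'H^{1/2}$ with $\|C'\|\le1$. Since $H\ge{\rm Id}$, taking exterior powers shows that all minors of $C$ are bounded in absolute value by $\det H$. The integral of $\det H$ over $\rho B^d$ is the volume of $({\rm id}+\nabla h)(\rho B^d)$. Hence the mass of the graph over $\{\|v\|<\rho\}$ is bounded in terms of $d$, $\rho$, and the maximum of $|f|+|g|$ on $(\rho+1)B^d$.

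For an arbitrary pair, we apply the compactness theorem to the graphs of smooth approximating pairs. Any limit $T$ obtained in this way is called a {\em cycle of the pair}, and the measures $\nu_j$ are taken along the same sequence. Then $T$ is an $h$-cycle over $\R^d$, is supported in $\Xi(X)$, and obeys the same mass bound. On a smooth graph, $\D\xi_1\wedge\dots\wedge\D\xi_n=\det C\,\D v\,\D t$. In the limit this gives $T\res(\D\xi_1\wedge\dots\wedge\D\xi_n)=\Xi_*\sigma$, the image measure of $\sigma$. Therefore
\begin{equation}\label{4.1}
|\Xi_*\sigma|=\theta J\,\Hc^n\res R.
\end{equation}

\begin{Lemma}\label{L4.1}
Let $(f,g)$ be any pair and $\omega$ a compact set with $\MA_h(\omega)>0$ and $h>0$ on $\omega$. Then $\lambda_n(\Phi(\N_\omega\times(0,1)))>0$.
\end{Lemma}

\begin{proof}
The polynomial $\sum_j(1-t)^j(-t)^{d-j}\nu_j(\N_\omega)$ is not zero. Hence, for a suitable interval $I$, the measure $\Xi_*\sigma$ does not vanish on $\{v\in\omega,\ t\in I\}$. By (\ref{4.1}), the integral of $|r|J$ over $R\cap\{v\in\omega\}$ is positive. Now apply the area formula to the projection $(z,s)$.
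\end{proof}

\begin{Lemma}\label{L4.2}
For a nondegenerate pair, $\bar\nu$ and $\mu$ are concentrated on $\Xi^{-1}(R)$, and on this set $(\theta\circ\Xi)\,\mu=|h|\,|\sigma|$.
\end{Lemma}

\begin{proof}
The set $X^*:=\N^*\times(0,1)$ carries $\bar\nu$, and $\Xi$ is injective on it. Thus $\Xi_*|\sigma|=|\Xi_*\sigma|$, and by (\ref{4.1}) the measure $|\sigma|$ is concentrated on $X^*\cap\Xi^{-1}(R)$. The same is true of $\bar\nu$, by (\ref{2.2}), and then of $\mu$, by Lemma \ref{L3.2}. For a Borel subset $A$ of this set, the area formula and (\ref{4.1}) give
$$ \mu(A)=\int_{\Xi(A)}|r|J\,\D\Hc^n,\qquad|\sigma|(A)=\int_{\Xi(A)}\theta J\,\D\Hc^n,$$
which is the assertion.
\end{proof}

\section{Multiplicity one}\label{mult}

We show that the factor $\theta$ in Lemma \ref{L4.2} can be omitted. Fix an integer $m\ge2$. We begin with a statement on curves.

\begin{Lemma}\label{L5.1}
Let $S$ be a one-dimensional integral current with compact support in $\R^{2n+1}$, and let $\Gamma$ be the part of its carrier on which the multiplicity $\theta$ is not divisible by $m$. Assume the following.
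\begin{enumerate}
\item[(i)] For some linear function $\ell$ and some $c\in\R$, we have $\ell<c$ on $\Gamma$ and $\ell=c$ on the support of $\partial S$.
\item[(ii)] $\D\xi=0$ almost everywhere on $\Gamma$.
\item[(iii)] For $\Hc^1\otimes\Hc^1$-almost all $(a,b)\in\Gamma^2$ with $\xi(a)=\xi(b)$, the tangent lines at $a$ and $b$ are parallel.
\end{enumerate}
Then $\Hc^1(\Gamma)=0$.
\end{Lemma}

\begin{proof}
Let $S'$ be a restriction of $S$ which is again an integral current. Its boundary is a finite integer combination of point masses, with coefficient sum zero. If $\psi$ is a Lipschitz function, then almost every level $\rho$ is {\em good}, in the sense that the carrier of $S'$ has only finitely many points $b$ with $\psi(b)=\rho$, and
$$ \partial(S'\res\{\psi<\rho\})=(\partial S')\res\{\psi<\rho\}+\sum_b\pm\theta(b)\delta_b$$
(see \cite[\S28]{Sim83}). Take $\psi=\|\xi-\xi_0\|$ with $\xi_0\in\R^n$. By (ii), $\psi(\Gamma)$ is a null set. Using a small good level $\rho\notin\psi(\Gamma)$, we obtain:
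\begin{itemize}
\item[$(*)$] For every $\xi_0$, the sum of the coefficients of $\partial S'$ at points with $\xi=\xi_0$ is divisible by $m$.
\end{itemize}

Choose a countable base of open balls $U$ for which $S\res U$ is integral, and let $Z$ be the countable union of the supports of the currents $\partial(S\res U)$. By the area formula, for almost every $a\in\Gamma$ there is a coordinate function $\tau$ such that $\tau(a)$ is a good level for $S$ and for all $S\res U$. Take $U\ni a$ containing no other point of the carrier on this level. The boundary of $S\res(U\cap\{\tau<\tau(a)\})$ consists of $\pm\theta(a)\delta_a$ and of point masses in $Z$. By $(*)$, $\xi(a)\in\xi(Z)$. Thus, outside a null set, $\xi$ takes only countably many values on $\Gamma$.

Suppose that $\Hc^1(\Gamma)>0$. Then some set $\Gamma_0:=\Gamma\cap\{\xi=\xi_0\}$ has positive measure. By (iii), almost all its tangent lines are parallel to one vector $e\neq0$, and we choose the sign so that $\ell(e)\le0$. Pick $a\in\Gamma_0$ on a good level of $-\langle\cdot,e\rangle$, and let
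$$ S_1:=S\res\{\langle\cdot,e\rangle>\langle a,e\rangle\}.$$
Since $\ell<c$ on the ray $a+[0,\infty)e$, the only point mass of $\partial S_1$ on the line $a+\R e$ is $\pm\theta(a)\delta_a$. Let $\psi$ be the distance from this line. Then $\psi(\Gamma_0)$ is a null set. For a small good level $\rho\notin\psi(\Gamma_0)$, the boundary of $S_1\res\{\psi<\rho\}$ consists of $\pm\theta(a)\delta_a$ and of terms $\pm\theta(b)\delta_b$ with $b\notin\Gamma_0$. If such a point $b$ satisfies $\xi(b)=\xi_0$, then $m$ divides $\theta(b)$. Hence $(*)$ shows that $m$ divides $\theta(a)$, a contradiction.
\end{proof}

Now fix also a Borel set $Y\subset(0,1)$ with $\lambda_1(Y)>0$. For an $h$-cycle $T$ put $R_Y:=R\cap\{t\in Y,\ m\nmid\theta\}$ and
$$ \gamma_T(\omega):=\int_{R_Y\cap\{v\in\omega\}}J\,\D\Hc^n=\int_{\R^n}\card(R_Y\cap\{v\in\omega,\ \xi=\zeta\})\,\D\zeta.$$

\begin{Lemma}\label{L5.2}
If $T$ is an $h$-cycle over $\Omega$ and $\MA_h(\Omega)>0$, then $\gamma_T(\Omega)>0$.
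\end{Lemma}

\begin{proof}
Since $\MA_h(\Omega)>0$, there is a vector $w_0$ for which $h-\langle w_0,\cdot\rangle$ has exactly one minimum point in $\Omega$. For $c_0$ slightly larger than the minimum, $\Omega_0:=\{h-\langle w_0,\cdot\rangle<c_0\}$ has compact closure in $\Omega$. Put $\ell:=r-\langle w_0,v\rangle$. By (C2), the part of $T$ over $\Omega_0$ is its part in $\{\ell<c_0\}$, and it has bounded support. We consider only this part.

By (C4) and the area formula, for almost every $(v,t)\in\Omega_0\times Y$ the multiplicities at the points of $R$ over $(v,t)$, taken with suitable signs, add up to $1$. One of them is therefore not divisible by $m$. Consequently, the set $R'$ of points of $R_Y$ at which $\D t\ne0$ has positive $\Hc^n$ measure.

Assume that $\gamma_T(\Omega)=0$. Let $k$ be the largest rank which $\D\xi$ has on a subset of $R'$ of positive measure; then $1\le k\le n-1$. We can split the coordinates as $\xi=(\xi',\xi'')$, where $\xi'$ consists of $k$ coordinates including $t$, in such a way that
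$$ R'':=\{a\in R':\D\xi'\text{ has rank }k\text{ at }a\}$$
has positive measure. Split $q=(q',q'')$ correspondingly. At almost every $a\in R''$ we have $\D\xi''=\Lambda(a)\,\D\xi'$ with a unique matrix $\Lambda(a)$. On the kernel of $\D\xi'$, which has dimension $n-k$, property (C3) gives
\begin{equation}\label{5.1}
\D\xi=0,\qquad\D s=0,\qquad\D q'=-\Lambda(a)^{\top}\D q''.
\end{equation}
In particular, $(\xi',q'')$ are linear coordinates on the tangent space.

Write $q''=(\bar q,\tau)$ with a single coordinate $\tau$, and slice $T$ by the map $\Psi:=(\xi',\bar q)$ to $\R^{n-1}$. For almost every $\eta$ with $t$-coordinate in $Y$, the slice $S_\eta$ is a one-dimensional rectifiable current without boundary in $\{\ell<c_0\}$. The part of its carrier where $m\nmid\theta$ is, up to a null set, $\Gamma_\eta:=R''\cap\Psi^{-1}(\eta)$. By the coarea formula, $\Hc^1(\Gamma_\eta)>0$ for a set of $\eta$ of positive measure. By (\ref{5.1}), $\D\xi=0$ along $\Gamma_\eta$, and the direction of the tangent line at $a$ is determined by $\Lambda(a)$.

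We verify condition (iii) of Lemma \ref{L5.1}. Up to a null set, $R''$ is a countable union of Borel subsets of $C^1$ graphs over the variables $(\xi',\bar q,\tau)$, with the same tangent spaces. On two such pieces, possibly equal, let $\xi''$ be given by the functions $\varphi_1$ and $\varphi_2$. Then $\Lambda=\partial\varphi_i/\partial\xi'$ on the $i$th piece. Two $C^1$ maps have equal derivatives almost everywhere on the set where they agree. We apply this to $\varphi_1(\cdot,\bar q,\tau_1)$ and $\varphi_2(\cdot,\bar q,\tau_2)$, for fixed $\bar q,\tau_1,\tau_2$, and then use Fubini's theorem. It follows that, for almost every $\eta$, we have $\Lambda(a)=\Lambda(b)$ for almost all $(a,b)\in\Gamma_\eta^2$ with $\xi(a)=\xi(b)$.

Fix $\eta$ with all these properties and with $\Hc^1(\Gamma_\eta)>0$. For almost every $c<c_0$, the current $S_\eta\res\{\ell<c\}$ is integral, has compact support, and has its boundary in $\{\ell=c\}$. For $c$ close to $c_0$, this contradicts Lemma \ref{L5.1}.
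\end{proof}

\begin{Lemma}\label{L5.3}
There is a constant $c=c(d,m,Y)>0$ such that $\MA_h(\omega)\le c\,\gamma_T(\omega)$ for every pair, every cycle $T$ of this pair, and every compact set $\omega$.
\end{Lemma}

\begin{proof}
We first show that for every $\delta>0$ there is a number $C_\delta$ such that
\begin{equation}\label{5.2}
\MA_h(B^d)\le\delta+C_\delta\gamma_T(3B^d)\qquad\text{whenever }0\le f,g\le1\text{ on }4B^d.
\end{equation}
The left side is bounded for such pairs. So if (\ref{5.2}) fails, there are such pairs $(f_k,g_k)$, with cycles $T_k$, for which $\MA_{h_k}(B^d)\ge\delta$ and $\gamma_{T_k}(3B^d)\le2^{-k}$. Over $\Omega:={\rm int}\,3B^d$, the masses and supports of the $T_k$ are uniformly bounded. Passing to a subsequence, we may assume that $h_k\to h$ uniformly on $\Omega$ and that $T_k$ converges in $\tilde\Omega$ to an $h$-cycle $T$. Then $\MA_h(B^d)\ge\delta$.

For $\varphi\in C_c^\infty(\tilde\Omega)$, the function $\zeta\mapsto\langle T_k,\xi,\zeta\rangle(\varphi)$ is the density of the $n$-current $\xi_*(T_k\res\varphi)$ in $\R^n$. By (C1), these currents have bounded masses and boundary masses, and their supports lie in a fixed compact set. The densities are thus bounded in $BV$, and hence they converge in $L^1$ to the corresponding density for $T$. We use a countable dense set of functions $\varphi$, a diagonal subsequence converging almost everywhere, and Fatou's lemma for the masses of the slices. This shows that, for almost every $\zeta$, the slice $\langle T,\xi,\zeta\rangle$ is the weak limit of a subsequence of $\langle T_k,\xi,\zeta\rangle$ with bounded masses.

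By the Borel--Cantelli lemma, for almost every $\zeta\in\R^d\times Y$ all coefficients of $\langle T_k,\xi,\zeta\rangle$ are divisible by $m$ when $k$ is large. This property passes to limits of zero-dimensional currents of bounded mass. Hence $\gamma_T(\Omega)=0$, contrary to Lemma \ref{L5.2}. This proves (\ref{5.2}).

Now take any pair, with a cycle $T$, and a covering as in Lemma \ref{L3.1}. Write $E_i=L_iB^d$ with a linear map $L_i$. By (\ref{3.4}), inequality (\ref{5.2}) applies to the pair
$$ \eps^{-1}f^i(v_i+L_i\,\cdot\,),\qquad\eps^{-1}g^i(v_i+L_i\,\cdot\,).$$
By (\ref{3.5}) and (\ref{3.6}), this normalization corresponds to an affine automorphism of $\R^{2n+1}$, which acts on $\xi$ by
$$(z,t)\mapsto(\eps^{-1}L_i^\top(z-x_i+tw_i),\,t).$$
It maps $T$ to a cycle of the normalized pair, as one sees by subtracting the same affine functions from the approximating pairs. Both $\MA_h$ and $\gamma_T$ are multiplied by $\eps^{-d}|\det L_i|=\lambda_d(B^d)/\lambda_d(\eps E_i^\circ)$. Therefore
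$$ \MA_h(v_i+E_i)\le c_d\delta\lambda_d(\eps E_i^\circ)+C_\delta\gamma_T(v_i+3E_i).$$
With $\omega':=\bigcup_i(v_i+3E_i)$, summation gives
$$ \MA_h(\omega)\le c_d\delta\lambda_d(W)+c_dC_\delta\gamma_T(\omega').$$
By (\ref{4.1}), (\ref{2.2}) and Lemma \ref{L2.1}, we have $\gamma_T\le\MA_h$. Since $\partial h(\omega')\subset W$, it follows that $\gamma_T(\omega')\le\gamma_T(\omega)+\lambda_d(W)-\MA_h(\omega)$. We choose $\delta$ with $c_d\delta=1/2$ and let $\lambda_d(W)$ decrease to $\MA_h(\omega)$.
\end{proof}

\begin{Proposition}\label{P5.4}
For a nondegenerate pair, $\mu=|h|\,|\sigma|$.
\end{Proposition}

\begin{proof}
By Lemma \ref{L4.2}, it suffices to show that $Z:=\Xi^{-1}(R\cap\{\theta=m\})$ is a $\bar\nu$-null set for each $m\ge2$. For $b\in\N$, let $Z_b:=\{t:(b,t)\in Z\}$.

Let $A$ be a box with projection $\omega$, and let $\hat T$ be a cycle of the truncated pair. By (\ref{2.3}) and (\ref{4.1}), the image of $|\sigma|\res(A\times(0,1))$ under $\Xi$ equals
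$$ \hat\theta\hat J\,\Hc^n\res(\hat R\cap\{v\in\omega\})=\theta J\,\Hc^n\res(R\cap\Xi(A\times(0,1))).$$
Two rectifiable sets have the same tangent spaces almost everywhere on their intersection. Hence $\hat J=J$ and $\hat\theta=\theta$ almost everywhere with respect to this measure. For any Borel set $Y\subset(0,1)$ of positive measure, Lemma \ref{L5.3} now yields
$$ \nu(A)=\MA_{\hat h}(\omega)\le c\,\gamma_{\hat T}(\omega)\le c\,|\sigma|((A\times Y)\setminus Z)\le c\int_A\lambda_1(Y\setminus Z_b)\,\nu(\D b).$$
The constant does not depend on $A$. By the Besicovitch differentiation theorem for cubes, $\lambda_1(Y\setminus Z_b)\ge1/c$ for $\nu$-almost all $b$.

Thus the indicator function $\mathbf 1_Y$ is not in the essential range of the map $b\mapsto\mathbf 1_{Z_b}\in L^1(0,1)$. Since $L^1(0,1)$ is separable, $\mathbf 1_{Z_b}$ does belong to the essential range for $\nu$-almost all $b$. As $Y$ was arbitrary, $\lambda_1(Z_b)=0$ for these $b$.
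\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{pf2}

With convex bodies $K,L\subset\R^n$, where $\dim(K+L)=n$, we associate the pair
$$ f(v):=h_K(v,-1),\qquad g(v):=h_L(v,-1).$$
The vectors $u(v):=(v,-1)/\sqrt{1+\|v\|^2}$ fill an open hemisphere, and
$$ F(K,u(v))=\{(x,\langle x,v\rangle-f(v)):x\in\partial f(v)\};$$
similarly for $L$. So $\N$ is identified with the set of triples $(u,x,y)$ with $u$ in this hemisphere, $x\in F(K,u)$ and $y\in F(L,u)$. Under this identification, $\Phi$ becomes the map
\begin{equation}\label{6.1}
(u,x,y,t)\mapsto(1-t)x-ty.
\end{equation}
The boundary points of $\alpha K+\beta L$ having a normal $u(v)$ with $v$ in a given bounded set form a Lipschitz graph over a subset of $\R^d$, with area element $\sqrt{1+\|v\|^2}$. In particular, $S_{n-1}(K+L,\cdot)$ corresponds to $\sqrt{1+\|v\|^2}\,\MA_h$. Finitely many rotated copies of this chart cover the sphere.

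Now let $L=-K$ and assume (d). Then the pair is nondegenerate in each chart. By Lemma \ref{L2.1}, equation (\ref{T1}) holds there with $\binom dj\Theta_j:=\sqrt{1+\|v\|^2}\,\nu_j$. It determines the $\Theta_j$, so the definitions agree where charts overlap. Since almost every boundary point of a convex body has only one unit normal, (\ref{T1}) holds on all of $\N(K)$. It also shows that the image of $\Theta_j$ on the sphere is the mixed area measure $S(K[j],-K[d-j],\cdot)$.

We have $h(v)=\sqrt{1+\|v\|^2}\,h_{\DK}(u(v))$. Defining $\mu$ on $\N(K)\times(0,1)$ by means of the map (\ref{6.1}), we therefore obtain from Proposition \ref{P5.4} that
\begin{equation}\label{6.2}
\D\mu=h_{\DK}(u)\,\D|\Theta^{(t)}|\,\D t.
\end{equation}
Let $\N_0$ be the set of $(u,x,y)\in\N(K)$ for which $u\in\omega_K$ or $x+y$ is a singular boundary point of $\DK$. By (\ref{T1}) with $\alpha=\beta=1$, all $\Theta_j$ vanish on $\N_0$. Hence, by (\ref{6.2}),
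\begin{equation}\label{6.3}
\lambda_n\Big(\bigcup_{(u,x,y)\in\N_0}[x,-y]\Big)=0.
\end{equation}
For an interior point $p$ outside this union, each affine diameter through $p$ gives exactly two preimages of $p$ under (\ref{6.1}), one for each orientation. So the total mass of $\mu$ is $2V_n(K)N_a(K)$, which is the equation in (\ref{T2}).

For $0<t<1$ we have
$$ |\Theta^{(t)}|\le\sum_{j=0}^d\binom dj(1-t)^jt^{d-j}\Theta_j,$$
with equality if and only if the sums over even and over odd $j$ are mutually singular. Since $\binom dj\int_0^1(1-t)^jt^{d-j}\,\D t=1/n$, we conclude, by the same computation as for polytopes in \cite{BHS}, that
\begin{align*}
2V_n(K)N_a(K)&\le\sum_{j=0}^dV(\DK,K[j],-K[d-j])\\
&=2\sum_{k=0}^nV(K[k],-K[n-k])-2V_n(K)=2V_n(K)M(K),
\end{align*}
with the stated equality condition. \qed

\vspace{3mm}

\noindent{\bf Remark.} Let $K$ be a polytope satisfying (d). For each facet normal $u$ of $\DK$, the sets $F(K,u)$ and $F(-K,u)$ have complementary dimensions $j$ and $d-j$, so only the $j$th mixed area measure has mass at $u$. The mixed area measures, and hence the $\Theta_j$, are thus mutually singular. We recover the formula $N_a(K)=M(K)$ of \cite{BHS}.

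\section{Proof of Theorem \ref{Thm1}}

Theorem \ref{Thm2} shows that (d) implies (a), and clearly (a) implies (b). Two different parallel affine diameters give two representations $x+y=x'+y'$ of one boundary point of $\DK$, with $x,x'\in K$ and $y,y'\in-K$. Every unit normal of $\DK$ at this point is exceptional. Since the radial projection from ${\rm bd}\,\DK$ to $\Sn$ is bi-Lipschitz, (d) implies (c).

Suppose that (d) fails. For each $u\in\omega_K$ there are closed balls $U_1,U_2$, with rational centres and radii, such that
$$ \emptyset\ne F(K,u)\cap U_1\subset\relint F(K,u),\qquad\emptyset\ne F(-K,u)\cap U_2\subset\relint F(-K,u).$$
For fixed balls these conditions define a Borel set of vectors $u$. Indeed, support sets depend measurably on $u$, and a compact set $C$ lies in $\relint F$ if and only if $C+\frac1k(F-F)\subset F$ for some $k\in\mathbb N$. Hence one pair of balls serves for all $u$ in a compact set $\omega\subset\omega_K$ which lies in an open hemisphere and satisfies $S_{n-1}(\DK,\omega)>0$. Put
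$$ K':=\tfrac12K+\tfrac12(K\cap U_1),\qquad L':=\tfrac12(-K)+\tfrac12((-K)\cap U_2).$$
Then $h_{K'+L'}=h_{\DK}>0$ on $\omega$. Since mixed area measures are nonnegative,
$$ S_{n-1}(K'+L',\omega)\ge2^{-d}S_{n-1}(\DK,\omega)>0.$$

Let $u\in\omega$, $x\in F(K',u)$ and $y\in F(L',u)$. Then $x\in\relint F(K,u)$ and $y\in\relint F(-K,u)$. As $u$ is exceptional, there is a vector $e\ne0$ with $x\pm e\in F(K,u)$ and $y\pm e\in F(-K,u)$. The segments $[x,-y]$ and $[x+e,-y+e]$ are parallel affine diameters, and the points $x+y$ form a subset of ${\rm bd}\,\DK$ of positive measure. So (c) fails. For $0<t<1$, the point $(1-t)x-ty$ lies on all the affine diameters
$$ [x+\kappa te,\,-y-\kappa(1-t)e],\qquad0\le\kappa\le1.$$
By Lemma \ref{L4.1}, applied to the pair associated with $K'$ and $L'$, these points form a set of positive volume. So (b) fails, too. This proves the equivalence of the four conditions, which we assume from now on.

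The upper bounds follow from (\ref{T2}) and (\ref{RS}). If $N_a(K)=2^n-1$, then $M(K)=2^n-1$, and $K$ is a simplex. Conversely, a simplex has no exceptional vectors, and the remark above gives $N_a(K)=M(K)=2^n-1$.

For the lower bound we use a classical construction (cf.\ Hammer \cite{Ham51}). For $p\in{\rm int}\,K$, let $\rho(p)\in(0,1]$ be the largest number $\rho$ with $p-\rho(K-p)\subset K$. For $\rho=\rho(p)$, this homothet contains a boundary point $x=p-\rho(x'-p)$ of $K$, where $x'\in K$. If $u$ is a normal of $K$ at $x$, then $x'\in F(K,-u)$. Thus $[x,x']$ is an affine diameter, and
$$ p=(1-t)x+tx'\qquad\text{with }t=\frac{\rho(p)}{1+\rho(p)}.$$
In particular, $N_a(K)\ge1$.

If $K$ is not centrally symmetric, then $\sup_p\rho(p)<1$, by compactness. So there is a number $t_0<1/2$ such that every interior point lies on an affine diameter with parameter $t\le t_0$. By (\ref{6.2}) and (\ref{2.2}), we have $\mu(\N(K)\times(t_0,1/2))>0$. Hence the points of a set of positive volume also lie on an affine diameter which they divide in a different ratio. This gives $N_a(K)>1$.

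Finally, let $K=-K$. If $u\notin\omega_K$, then $F(K,u)=F(-K,u)$ is a single point, and the corresponding affine diameter contains the origin. By (\ref{6.3}), almost every point of $K$ lies only on affine diameters of this kind, and thus on exactly one. So $N_a(K)=1$. \qed

\section{Proof of Theorem \ref{Thm3}}

The $n$-dimensional bodies form a dense open subset of the space of convex bodies with the Hausdorff metric. For such a body $K$, put
\begin{align*}
S^{(t)}_K&:=\sum_{j=0}^d\binom dj(1-t)^j(-t)^{d-j}S(K[j],-K[d-j],\cdot),\\
\underline N(K)&:=\frac1{2V_n(K)}\int_0^1\int_{\Sn}h_{\DK}\,\D|S^{(t)}_K|\,\D t.
\end{align*}
The inner integral is the supremum of $\int\varphi h_{\DK}\,\D S_K^{(t)}$ over continuous functions $\varphi$ with $|\varphi|\le1$. By the weak continuity of mixed area measures and Fatou's lemma, $\underline N$ is lower semicontinuous. If $K$ is strictly convex, then the projection from $\N(K)$ to $\Sn$ is bijective, and Theorem \ref{Thm2} gives $\underline N(K)=N_a(K)\le M(K)$.

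Let $K$ be a polytope whose vertex coordinates are algebraically independent. If two disjoint sets of its vertices have $i+1$ and $j+1$ elements, then the differences within these sets together span a space of dimension $\min\{i+j,n\}$. Applied to opposite support sets, this shows that $\omega_K=\emptyset$. By the remark in Section \ref{pf2}, the mixed area measures are mutually singular, so $\underline N(K)=M(K)$.

These polytopes are dense, and $M$ is continuous. Hence the sets $\{\underline N>M-1/k\}$, $k\in\mathbb N$, are open and dense. Moreover, most convex bodies are strictly convex \cite[Section 2.7]{Sch14} and not centrally symmetric. A body with all these properties satisfies $N_a(K)=M(K)$, and both inequalities in (\ref{RS}) are strict for it. \qed

\vspace{3mm}

\noindent{\bf Remark.} The range of $N_a$ is exactly $[1,2^n-1]\cup\{\infty\}$. By lower semicontinuity, $N_a(K)$ is close to $2^n-1$ if $K$ is strictly convex and close to a simplex. For the strictly convex bodies $K_\kappa:=(1-\kappa)B^n+\kappa K$, $0\le\kappa\le1$, the measures $S^{(t)}_{K_\kappa}$ depend polynomially on $\kappa$. So $N_a(K_\kappa)$ varies continuously from $1$ to $N_a(K)$.

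\end{document}
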